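\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mdiv}{\mathcal{M}_{\operatorname{div}}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title{Homogenization as Linear Interpolation:\\ a Proof on One Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Desbrun, Donaldson and Owhadi that the
homogenization of a rough planar conductivity is a volume average of a
divergence-free matrix, and is also the linear interpolation of a convex
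function. The link between the two descriptions is one application of the
divergence theorem to the interpolation error on a single triangle. No singular
integral has to be evaluated, and no non-degeneracy of the harmonic coordinates
or regularity of the mesh is assumed. We also derive the formula that recovers
an isotropic conductivity from its divergence-free matrix, by reducing it to
uniqueness for the Laplace equation.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the homogenization, at a finite resolution $h$, of the
operator
\begin{equation}
u\mapsto-\Div(\sigma\nabla u)
\end{equation}
on a planar domain. The conductivity $\sigma$ is a symmetric, bounded,
uniformly elliptic matrix field, which need only be measurable.

One way to coarsen such an operator is to compose the hat functions of a
triangulation with the harmonic coordinates of $\sigma$. We refer to
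\cite{BCO,OZ} for this method. It produces an effective conductivity $q^h_{ij}$
on each edge, and these numbers depend non-linearly on $\sigma$.

Desbrun, Donaldson and Owhadi \cite{DDO} found variables in which the dependence
is linear. They associate with $\sigma$ a divergence-free matrix $Q$ and a
convex function $s$. Their main result \cite[Theorems 2.20, 3.1 and 3.5]{DDO}
states that $q^h$ is a volume average of $Q$, and is also given by the bending
of the piecewise linear interpolant $s^h$ of $s$. In other words, the diagram of
Figure~\ref{f:diagram} commutes.

\begin{figure}[ht]
\[
\xymatrix@C=5em@R=3em{
\sigma\ar@{~>}[r]\ar@{~>}[dr] & Q\ar@{<->}[r]\ar[d]^{\text{averaging}}
 & s\ar[d]^{\text{interpolation}}\\
 & q^h\ar@{<->}[r] & s^h}
\]
\caption{The main theorem. Only the wavy arrows are non-linear.}
\label{f:diagram}
\end{figure}

The horizontal arrows of the square are classical in mechanics: $s$ is the Airy
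function of the stress $Q$, and $s^h$ is the Maxwell lifting of the edge
stresses $q^h$. We refer to \cite{FC,dG} for this point of view, and to
\cite{BCLR} for a recent use in the study of discrete harmonic functions. The
substance of the theorem is that the square commutes exactly, so that an
integral of the rough matrix $Q$ depends on only four values of $s$.

The argument in \cite{DDO} puts $s^h$ in place of $s$ in this integral. It then
evaluates, in rotated coordinates, products of measures carried by edges with
discontinuous functions, and arrives at a cotangent formula. It does not show
that the substitution preserves the integral. A complete argument can be
obtained from the duality between distributional finite element complexes; see
Christiansen \cite{Chr} for a three-dimensional analogue of the square and Hu,
Lin and Zhang \cite{HLZ} for the planar complexes. That route computes second
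distributional derivatives of piecewise constant tensor fields, in which the
edge terms cancel and the vertex terms remain.

\paragraph{Contributions.}
We first recall the definitions and construct $Q$ and $s$, following
\cite{OZ,DDO} (Section~\ref{s:setup}). We then prove the main theorem by
integrating the Hessian of $s-s^h$ over one triangle (Section~\ref{s:main}).
The resulting identity \eqref{e:key} shows in one step that only nodal values
matter and what the effective conductivity is. It involves no measures, angles
or spaces of tensor elements. The discrete divergence-free condition, the
equivalence of $q^h$ and $s^h$ and the semi-group property follow at once.

The cancellation that we use is not new. It is the one that underlies the
interpolation properties of the Hellan--Herrmann--Johnson and Morley plate
elements \cite{BOP,AB}, and this is the closest earlier work. Our contribution
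is to observe that its one-triangle form is all that the homogenization theorem
requires.

Finally, we invert the first arrow of the diagram for isotropic $\sigma$, which
is \cite[Theorem 2.15]{DDO} (Section~\ref{s:inverse}). The main theorem does not
depend on that section.

\section{Homogenization and the descriptions of a conductivity}\label{s:setup}

Let $\Omega\subset\R^2$ be a bounded convex domain with $C^2$ boundary. Write
$\M$ for the set of bounded, symmetric, uniformly elliptic matrix fields on
$\Omega$. The \emph{harmonic coordinates} of $\sigma\in\M$ are the map
$F=(F_1,F_2)$ defined by
\begin{equation}\label{e:harmonic}
\Div(\sigma\nabla F_k)=0\ \text{ in }\Omega,\qquad F_k-x_k\in H^1_0(\Omega).
\end{equation}
The columns of $\nabla F$ are $\nabla F_1$ and $\nabla F_2$. We set
$J=\det\nabla F$ and denote by $R$ the rotation by $\pi/2$.

We use the following background facts. The first is also the starting point of
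\cite{DDO}, and is needed in order to state the theorem.
\begin{itemize}
\item[(A)] $F$ is a homeomorphism of $\Omega$ onto itself, and $J>0$ a.e.\
\cite{AN}.
\item[(B)] A planar $H^1$ homeomorphism maps null sets to null sets and
satisfies the change of variables formula \cite{HK}. Thus
$\int_\Omega (g\circ F)J=\int_\Omega g$ for $g$ non-negative or integrable.
\item[(C)] A curl-free field in $L^p(\Omega)$, $p=1,2$, is the gradient of a
function in $W^{1,p}(\Omega)$ (the Poincar\'e lemma). The space
$W^{2,1}(\Omega)$ embeds continuously in $C(\overline\Omega)$, and
$C^\infty(\overline\Omega)$ is dense in it \cite{AF}.
\end{itemize}
By (A) and (B), preimages of null sets under $F$ are null. Hence, if $v$ is
Lipschitz, mollifying $v$ shows that $v\circ F\in H^1(\Omega)$ and
\begin{equation}\label{e:chain}
\nabla(v\circ F)=\nabla F\,(\nabla v)\circ F\quad\text{a.e.}
\end{equation}

\subsection{The non-linear homogenization operator}

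Let $\Omega_h$ be any finite conforming triangulation of a polygon contained in
$\overline\Omega$, with connected interior. We use the same symbol for the
polygon. Write $z_i$ for the nodes and $\varphi_i$ for their hat functions,
extended to Lipschitz functions on $\Omega$. Let $\mathcal E_h$ be the set of
edges $e_{ij}=[z_i,z_j]$ that belong to two triangles. Their endpoints may lie
on the boundary.

\begin{definition}[Effective conductivities]
For $\sigma\in\M$ and nodes $i,j$, set
\begin{equation}\label{e:q}
q^h_{ij}=-\int_{F^{-1}(\Omega_h)}
\nabla(\varphi_i\circ F)^T\,\sigma\,\nabla(\varphi_j\circ F).
\end{equation}
The \emph{homogenization operator} $T_{q^h,\sigma}$ sends $\sigma$ to
$q^h=(q^h_{ij})_{e_{ij}\in\mathcal E_h}$.
\end{definition}

The hat function of an interior node can be extended by zero. For such a node
the integral may be taken over all of $\Omega$, as it is in \cite{DDO}.

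\subsection{Parametrization by matrices and by convex functions}

\begin{definition}[The spaces $\Mdiv$ and $\mathcal S$]
Let $\Mdiv$ consist of the symmetric, a.e.\ positive definite matrix fields in
$L^1(\Omega)$ whose columns are weakly divergence-free and whose determinant
lies between two positive constants. Let $\mathcal S$ consist of the convex
functions in $W^{2,1}(\Omega)$ whose Hessian determinant lies between two
positive constants, taken modulo affine functions.
\end{definition}

\begin{proposition}[The two parametrizations]\label{p:param}\hfill
\begin{enumerate}
\item For $\sigma\in\M$, the matrix
\begin{equation}\label{e:Q}
Q=T_{Q,\sigma}[\sigma]:=\frac{(\nabla F)^T\sigma\nabla F}{J}\circ F^{-1}
\end{equation}
belongs to $\Mdiv$. For Lipschitz $u,v$ and measurable $E\subset\Omega$,
\begin{equation}\label{e:transport}
\int_{F^{-1}(E)}\nabla(u\circ F)^T\sigma\,\nabla(v\circ F)
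=\int_E(\nabla u)^TQ\,\nabla v.
\end{equation}
\item The relation
\begin{equation}\label{e:airy}
Q=R\,\Hess(s)\,R^T
\end{equation}
defines a bijection $T_{s,Q}:Q\mapsto s$ from $\Mdiv$ onto $\mathcal S$.
\end{enumerate}
\end{proposition}

\begin{remark}
In \cite{DDO}, $\Mdiv$ denotes the image of $T_{Q,\sigma}$. Our space contains
that image, so the results below apply to it. For $Q\in\Mdiv$ the coordinate
functions solve \eqref{e:harmonic}, and $T_{q^h,\sigma}[Q]$ is defined by taking
$F$ to be the identity.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p:param}]
By \eqref{e:Q}, $Q$ is symmetric and positive definite, and
$\det Q=(\det\sigma)\circ F^{-1}$. By (B),
$\int|Q|=\int|(\nabla F)^T\sigma\nabla F|<\infty$. Equation~\eqref{e:transport}
follows from \eqref{e:chain} and (B). Take $E=\Omega$,
$u\in C_c^\infty(\Omega)$ and $v(y)=y_k$ in it. The left side vanishes by
\eqref{e:harmonic}, so $Q$ is divergence-free.

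If $Q\in\Mdiv$, the columns of $R^TQR$ are rotations of divergence-free fields,
and so are curl-free. By (C), $R^TQR=\nabla p$ with $p\in W^{1,1}$. This matrix
is symmetric, so $p$ is itself curl-free and $p=\nabla s$. The Hessian of $s$
determines $s$ up to an affine function. It has the same eigenvalues as $Q$, so
$s\in\mathcal S$. Conversely, if $s\in\mathcal S$, the columns of
\eqref{e:airy} are rotated gradients, and hence $Q\in\Mdiv$.
\end{proof}

\section{Discrete homogenization}\label{s:main}

We now identify the two vertical arrows of Figure~\ref{f:diagram} with
homogenization.

\subsection{Homogenization as averaging and as interpolation}

\begin{definition}[Averaging, interpolation and bending]
The averaging and interpolation operators are
\begin{equation}
\big(T_{q^h,Q}[Q]\big)_{ij}=-\int_{\Omega_h}(\nabla\varphi_i)^TQ\,\nabla\varphi_j,
\qquad
T_{s^h,s}[s]=s^h=\sum_i s(z_i)\varphi_i .
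\end{equation}
Let $t,t'$ be the triangles that share $e_{ij}\in\mathcal E_h$, and let $n$ be
the unit normal pointing from $t$ into $t'$. The bending operator is the jump in
slope divided by the length of the edge:
\begin{equation}\label{e:bend}
\big(T_{q^h,s^h}[s^h]\big)_{ij}
=\frac{(\nabla s^h|_{t'}-\nabla s^h|_t)\cdot n}{|e_{ij}|}.
\end{equation}
All three operators are linear, and the last vanishes on affine functions.
\end{definition}

\begin{theorem}[Homogenization is averaging and interpolation \cite{DDO}]
\label{t:main}\hfill
\begin{enumerate}
\item On $\Mdiv$,
\begin{equation}\label{e:main1}
T_{q^h,\sigma}=T_{q^h,Q}=T_{q^h,s^h}\circ T_{s^h,s}\circ T_{s,Q}.
\end{equation}
\item On $\M$,
\begin{equation}\label{e:main2}
T_{q^h,\sigma}=T_{q^h,Q}\circ T_{Q,\sigma}
=T_{q^h,s^h}\circ T_{s^h,s}\circ T_{s,Q}\circ T_{Q,\sigma}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
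Formula~\eqref{e:bend} is the hinge formula of \cite{DDO}. To compare the two,
let $t=t_{ijk}$ and $t'=t_{ijl}$, put $s_i=s(z_i)$, and let $\theta_{ijk}$ be the
angle of $t_{ijk}$ at $z_j$. The altitude from $z_k$ has length
$H=2|t_{ijk}|/|e_{ij}|$ and foot
$z=H(z_i\cot\theta_{ijk}+z_j\cot\theta_{jik})/|e_{ij}|$. Hence
$-n=(z_k-z)/H$. Using this in $t$, and its analogue in $t'$, turns
\eqref{e:bend} into
\[
\frac{s_k}{2|t_{ijk}|}+\frac{s_l}{2|t_{ijl}|}
-\frac{\cot\theta_{ijk}+\cot\theta_{ijl}}{|e_{ij}|^2}\,s_i
-\frac{\cot\theta_{jik}+\cot\theta_{jil}}{|e_{ij}|^2}\,s_j .
\]
The proof does not use this expansion.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first equality in \eqref{e:main1} is the definition \eqref{e:q} with $F$ the
identity, and the first equality in \eqref{e:main2} is \eqref{e:transport}. It
remains to show that, for $s\in W^{2,1}(\Omega)$ and $Q=R\Hess(s)R^T$,
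\begin{equation}\label{e:goal}
-\int_{t\cup t'}(\nabla\varphi_i)^TQ\,\nabla\varphi_j
=\frac{(\nabla s^h|_{t'}-\nabla s^h|_t)\cdot n}{|e_{ij}|}.
\end{equation}
By (C), both sides are continuous in $s\in W^{2,1}(\Omega)$, and we may assume
that $s$ is smooth.

On the triangle $t$, put $w=s-s^h$. For each side $e$ of $t$, let $n_e$ be the
outward unit normal and $\tau_e=Rn_e$ the unit tangent. Since $w$ vanishes at
the vertices, its tangential derivative has integral zero along $e$. Therefore
\[
\int_e\nabla w=c_e\,n_e,\qquad\text{where}\quad c_e=\int_e\nabla w\cdot n_e .
\]
The divergence theorem gives
$\int_t\Hess(s)=\int_t\Hess(w)=\sum_e c_e\,n_en_e^T$. After rotation,
\begin{equation}\label{e:key}
\int_tQ=\sum_{e\subset\partial t}c_e\,\tau_e\tau_e^T .
\end{equation}
Multiply \eqref{e:key} on the left and right by the constant vectors
$(\nabla\varphi_i)^T$ and $\nabla\varphi_j$. Along $e_{ij}$, the functions
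$\varphi_i$ and $\varphi_j$ have opposite slopes $\pm1/|e_{ij}|$. Along each of
the other two sides, one of them is zero. Hence
\begin{equation}\label{e:half}
-\int_t(\nabla\varphi_i)^TQ\,\nabla\varphi_j
=\frac1{|e_{ij}|^2}\int_{e_{ij}}(\nabla s-\nabla s^h|_t)\cdot n .
\end{equation}
Add the same identity for $t'$, whose outward normal is $-n$. The terms in
$\nabla s$ cancel, and we obtain \eqref{e:goal}.
\end{proof}

\subsection{Properties of the effective conductivities}

The discrete properties found in \cite{DDO} can be read from \eqref{e:bend}. In
particular, the second one below needs no count of degrees of freedom.

\begin{proposition}[Discrete structure and semi-group property]
Let $Q\in\Mdiv$, with convex function $s$ and effective conductivities $q^h$.
\begin{enumerate}
\item At an interior node $i$, with sums over all its neighbours $j$,
\[
q^h_{ii}+\sum_{j\sim i}q^h_{ij}=0,\qquad
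\sum_{j\sim i}q^h_{ij}(z_j-z_i)=0 .
\]
\item $q^h$ and $s^h$ determine each other, the latter up to an affine function.
\item $q^h_{ij}\ge0$ if and only if $s^h$ is convex across
$e_{ij}\in\mathcal E_h$.
\item Suppose that $\Omega_h$ subdivides a coarser triangulation $\Omega_H$.
Then $s^H$ is the interpolant of $s^h$. Under the correspondence in 2, this
coarsening is the linear map
\[
q^H_{ij}=\sum_{k,l}\varphi^H_i(z_k)\,\varphi^H_j(z_l)\,q^h_{kl},
\]
where $k,l$ run over all nodes of $\Omega_h$. Coarsening in several steps
therefore gives the same result as coarsening in one.
\end{enumerate}
\end{proposition}

\begin{proof}
The first identity in 1 follows from $\sum_j\varphi_j=1$. As we turn
counterclockwise around $z_i$, the gradient of $s^h$ jumps by
$q^h_{ij}R(z_j-z_i)$ across $e_{ij}$. The jumps over a full turn add up to zero,
which is the second identity. If two interpolants have the same jumps, their
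difference has constant gradient, which proves 2. Statement 3 is the sign of
\eqref{e:bend}. Statement 4 holds because coarse nodes are fine nodes and
$\varphi_i^H=\sum_k\varphi_i^H(z_k)\varphi_k$.
\end{proof}

\begin{remark}[The error estimate]
These exact identities are independent of the $O(h)\|f\|_{L^\infty}$ estimate
for the $H^1$ Galerkin error in $-\Div(\sigma\nabla u)=f$, stated in
\cite[Theorem 2.3]{DDO}. We do not claim that estimate, which needs a further
hypothesis. On the unit disk take $f=1$ and, in the polar frame,
$\sigma=\frac14e_re_r^T+4e_\theta e_\theta^T$. Then $F(x)=|x|^3x$ has bounded
distortion, as assumed there, and $Q=I$. The solution is $u=1-|x|^2$, so
$|\nabla(u\circ F^{-1})|=\frac12|y|^{-1/2}$. On a shape-regular triangle of size
$h$ with a vertex at the origin, this gradient has $L^2$ distance at least
$ch^{1/2}$ from every constant. The error is therefore at least of order
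$h^{1/2}$.
\end{remark}

\section{Recovery of an isotropic conductivity}\label{s:inverse}

Let $\sigma=aI\in\M$, with $a$ scalar, and let $F$, $Q$ and $s$ be as above. The
inversion formula of \cite{DDO} uses the problem
\begin{equation}\label{e:G}
\Div(A\nabla G_k)=0\ \text{ in }\Omega,\qquad G_k=y_k\ \text{ on }\partial\Omega,
\qquad A=\frac{Q}{\sqrt{\det Q}} .
\end{equation}
Since $A$ may be unbounded, a class of solutions has to be chosen. None is
specified in \cite{DDO}. We use the following one, which depends only on $Q$.

\begin{definition}[Solutions of \eqref{e:G}]
Put $\Psi(y)=y+\nabla s(y)$ and
\[
V_Q=\{v\circ\Psi:\ v\in H^1_0(\Psi(\Omega))\}.
\]
A \emph{solution} is a function $G_k\in y_k+V_Q$ such that
$\int_\Omega(\nabla v)^TA\nabla G_k=0$ for all $v\in V_Q$.
\end{definition}

Adding an affine function to $s$ translates $\Psi$ and leaves $V_Q$ unchanged.
The next proposition shows that the definition makes sense.

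\begin{proposition}[The energy space]\label{p:space}
The map $\Psi$ is a homeomorphism onto an open set, and
$V_Q=\{v:\ v\circ F\in H^1_0(\Omega)\}$. Every $v$ with $v\circ F\in H^1(\Omega)$
belongs to $W^{1,1}(\Omega)$ and satisfies \eqref{e:chain}.
\end{proposition}

\begin{theorem}[Inversion formula \cite{DDO}]\label{t:inverse}
Problem~\eqref{e:G} has exactly one solution $G=(G_1,G_2)$, namely $G=F^{-1}$,
and
\begin{equation}\label{e:inverse}
\sigma=\sqrt{(\det Q)\circ G^{-1}}\;I .
\end{equation}
In particular, $T_{Q,\sigma}$ is injective on isotropic conductivities.
\end{theorem}

\begin{remark}
The space $V_Q$ always contains $C_c^\infty(\Omega)$. The non-degeneracy
condition of \cite{DDO} says that $F$ is quasiconformal. In that case
$V_Q=H^1_0(\Omega)$ by fact (D) below, and our solutions are the usual weak
solutions. The only purpose of $\Psi$ is to cover the degenerate case.
\end{remark}

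\begin{proof}[Proof of Theorem~\ref{t:inverse}]
We have $(\det Q)\circ F=a^2$, so $A\circ F=(\nabla F)^T\nabla F/J$. By
Proposition~\ref{p:space} and (B),
\[
\int_\Omega(\nabla v)^TA\,\nabla G_k
=\int_\Omega\nabla(v\circ F)\cdot\nabla(G_k\circ F)
\]
for all $v\in V_Q$ and $G_k\in y_k+V_Q$. Thus $G_k$ is a solution if and only if
$G_k\circ F$ is a harmonic function in $F_k+H^1_0=x_k+H^1_0$. The only such
function is $x_k$. Hence $G=F^{-1}$, and \eqref{e:inverse} follows. Its right
side depends only on $Q$.
\end{proof}

To prove Proposition~\ref{p:space} we combine two classical ideas: Minty's
parametrization of the graph of a monotone map \cite{Minty}, and the use of
stream functions to produce quasiconformal maps \cite{AN,AIM}. We refer to
\cite{ALP} for quasiconformal methods in the anisotropic inverse problem. We
need one more standard fact \cite{AIM}.
\begin{itemize}
\item[(D)] Let $\Phi\in H^1(\Omega;\R^2)$ satisfy
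$\|\nabla\Phi\|^2\le K\det\nabla\Phi$ a.e.\ for a constant $K$. Then $\Phi$ has a
continuous representative. If this is injective, it is a quasiconformal
homeomorphism onto an open set of finite area, and $v\mapsto v\circ\Phi$ is an
isomorphism from $H^1_0(\Phi(\Omega))$ onto $H^1_0(\Omega)$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p:space}]
We begin with the last assertion. Let $u=v\circ F\in H^1(\Omega)$ and
$\xi=((\nabla F)^{-1}\nabla u)\circ F^{-1}$. By (B),
$\int|\xi|\le\int\|\nabla F\|\,|\nabla u|<\infty$. Suppose that $u$ is bounded.
For $\varphi\in C_c^\infty(\Omega)$,
\[
\int_\Omega(v\nabla\varphi+\varphi\,\xi)
=\int_\Omega J(\nabla F)^{-1}\,\nabla\big(u\,(\varphi\circ F)\big)=0,
\]
because the rows of $J(\nabla F)^{-1}$ are rotated gradients of $H^1$ functions
and $u\,(\varphi\circ F)\in H^1_0$. So $\nabla v=\xi$. Truncation and the
Poincar\'e inequality extend this to unbounded $u$.

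Next, the columns of $aR^T\nabla F\,R$ are curl-free by \eqref{e:harmonic}. By
(C) this matrix equals $\nabla P$ for some $P\in H^1(\Omega;\R^2)$. The identity
$MR^TM^T=(\det M)R^T$ for $2\times2$ matrices, together with \eqref{e:Q} and
\eqref{e:airy}, gives
\[
\nabla F\,\big(\Hess(s)\circ F\big)=aR^T\nabla F\,R=\nabla P .
\]
By the first paragraph, $P\circ F^{-1}$ has gradient $\Hess(s)$. After adding a
constant to $P$, we have $P=(\nabla s)\circ F$. Therefore
\[
\Phi:=\Psi\circ F=F+P,\qquad \nabla\Phi=\nabla F+aR^T\nabla F\,R .
\]
Write $\nabla F=U\operatorname{diag}(m_1,m_2)U'$ with rotations $U,U'$ and
$m_1,m_2>0$. Rotations commute, so
$\nabla\Phi=U\operatorname{diag}(m_1+am_2,\;m_2+am_1)U'$. Each diagonal entry is
at most $\max(a,1/a)$ times the other. By (D), $\Phi$ is continuous, and hence
so is $\nabla s$. Convexity gives
$(\Psi(y)-\Psi(y'))\cdot(y-y')\ge|y-y'|^2$, so $\Psi$ and $\Phi$ are injective.
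Now (D) shows that $\Psi=\Phi\circ F^{-1}$ is a homeomorphism onto an open set,
and that $\{v\circ F: v\in V_Q\}=H^1_0(\Omega)$.
\end{proof}

\end{document}
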